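\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{assu}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\N}{\mathcal N}
\newcommand{\F}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\bV}{\overline V}
\newcommand{\dd}{\mathbf d}
\newcommand{\Var}{\operatorname{Var}}

\begin{document}
\title[Optimal rates for branching processes]{Optimal rates in the central limit theorem for supercritical branching Markov processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a non-local branching Markov process with growth rate $\lambda>0$, whose normalised mean semigroup converges at rate $\rho\ge\lambda/2$ in a weighted total variation norm. Under a third moment assumption, we find the optimal speed of convergence of the fluctuations to their mixed Gaussian limit. In the small branching case it is $e^{-\min(\rho-\lambda/2,\,\lambda/2)t}$, with an extra factor $t$ exactly when $\rho=\lambda$. In the critical case it is $t^{-1/2}$ when the rescaled variance grows linearly. The bounds hold in a smooth distance and, for $\rho\ne\lambda$, in the Wasserstein distance. Under a drift condition that cannot be dropped, we also prove a Berry--Esseen theorem in the Kolmogorov distance. Its rate has a phase transition governed by the harmonic moments of the martingale limit.
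\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In a branching Markov process, particles move in a trait space $\mathcal X$, die, and leave offspring whose traits may be far from that of their parent. The offspring then evolve independently by the same rules. When the process is supercritical and its mean semigroup is ergodic, the population $Z_t$ obeys a law of large numbers $e^{-\lambda t}Z_t(f)\to\gamma(f)W$. Here $\lambda$ is the growth rate, $\gamma$ the asymptotic profile and $W$ the limit of the intrinsic martingale. This article is about the speed at which the fluctuations around this limit approach a Gaussian mixture.

The fluctuations depend on how the rate of ergodicity $\rho$ compares with $\lambda/2$. For finitely many types, the small ($2\rho>\lambda$), critical ($2\rho=\lambda$) and large ($2\rho<\lambda$) branching cases were described in \cite{KS,Ath,Jan}. Under spectral assumptions, this picture was extended to general trait spaces in \cite{AM,RSZ}, to non-local branching in \cite{DH}, and to non-local superprocesses in \cite{Yang}. Crump--Mode--Jagers processes are treated in \cite{IKM,KKM}. These limit theorems come without a rate. For Galton--Watson processes, rates go back to Heyde and Brown \cite{HB}. They involve harmonic moments of the population size, whose phase transition was found by Ney and Vidyashankar \cite{NV}.

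On a general trait space, the only rate that we know is due to Cloez and Zalduendo \cite{CZ}. They assume fourth moments and exponential ergodicity of the mean semigroup, but no further spectral information. In the small branching case they obtain the rate
\begin{equation}\label{CZrate}
\exp\Big(-\frac{\lambda}{\lambda+2\rho}\Big(\rho-\frac\lambda2\Big)t\Big)
\end{equation}
for test functions with three bounded derivatives. In the critical case they obtain no rate.

We work in the same setting, with third moments only. We replace \eqref{CZrate} by the optimal rate, cover the critical case, and pass to the Wasserstein and Kolmogorov distances.

The proof in \cite{CZ} conditions on the population at one intermediate time. We instead write the fluctuation as a sum of martingale increments indexed by particles, in the spirit of \cite{IKM}, and replace them one at a time. Lindeberg's replacement, with smoothing by the variance still to come, is classical for martingales \cite{Bol,Rol}. The difficulty here is that this variance is random, may be small, and is correlated with the increments.

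Section~\ref{s:main} contains the assumptions and results, and Section~\ref{s:mom} the moment estimates. The smooth and Wasserstein bounds are proved in Section~\ref{s:lind}, and the Kolmogorov bounds in Section~\ref{s:kol}. Section~\ref{s:app} treats the house of cards model and proves optimality.

Throughout, $\cZ$ is a standard Gaussian variable independent of the process. We write $A\lesssim B$ if $A\le CB$, where $C$ may depend on the process, on $f$ and on fixed exponents, but not on time or on the initial trait. We write $A\asymp B$ if $A\lesssim B\lesssim A$.

\section{Assumptions and main results}\label{s:main}

Let $Z_t=\sum_{u\in\N_t}\delta_{X^u_t}$, where $\N_t$ is the finite set of particles alive at time $t$. Let $\F_t$ be the history up to time $t$, and $\PP_x$ the law of the process started from $\delta_x$. The branching property says that, given $\F_s$, the subpopulations $(Z^u_r)_{r\ge0}$ descending from the particles $u\in\N_s$ are independent, with laws $\PP_{X^u_s}$. A superscript $u$ on a functional of the process means that it is evaluated on $Z^u$.

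The mean semigroup is $M_t\varphi(x)=\E_x[Z_t(\varphi)]$. Fix a measurable $V:\mathcal X\to(0,\infty)$. Let $\mathcal B(V^k)$ be the space of measurable $\varphi$ with $\|\varphi\|_{V^k}=\sup|\varphi|/V^k<\infty$, and put
\[\bV=V+V^3,\qquad V^*=1+V^3 .\]
The next two assumptions are in force throughout. They are those of \cite{CZ}, with $\kappa=3$ instead of $\kappa\ge4$.

\begin{assu}\label{A1}
There is $t^*>0$ such that $\E_x[Z_t(V)^3]\lesssim V^3(x)$ for $t\le t^*$.
\end{assu}

\begin{assu}\label{A2}
There are $\lambda,\rho>0$, a function $h\ge0$ and a positive measure $\gamma$ with $M_th=e^{\lambda t}h$, $\gamma M_t=e^{\lambda t}\gamma$ and $\gamma(h)=1$. For $k=1,2,3$ we have $h\in\mathcal B(V^k)$, $\gamma(V^k)<\infty$ and
\[|e^{-\lambda t}M_t\varphi-\gamma(\varphi)h|\lesssim e^{-\rho t}\|\varphi\|_{V^k}V^k,\qquad \varphi\in\mathcal B(V^k),\ t\ge0 .\]
\end{assu}

The martingale $W_t=e^{-\lambda t}Z_t(h)$ converges in $L^3$ to a limit $W$ (Lemma~\ref{l:mom}). For a fixed $f\in\mathcal B(V)$, set
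\[A_t=Z_t(f)-e^{\lambda t}\gamma(f)W,\qquad Y_t=e^{-\lambda t/2}A_t,\qquad \sigma_t^2=\int\Var_x(Y_t)\,\gamma(dx).\]
By Lemma~\ref{l:var}, $\sigma_t$ is non-decreasing. If $2\rho>\lambda$, it has a finite limit $\sigma$, which is the constant $\sigma_{f,s}$ of \cite{CZ}. If $2\rho=\lambda$, then $\sigma_t^2\lesssim1+t$.

We compare laws under $\PP_x$ through $\sup_F|\E F(X)-\E F(X')|$, for three classes of $F$:
\begin{itemize}
\item the distance $\dd$ of \cite{CZ}, where $|F|,|F'|,|F''|,|F'''|\le1$;
\item the Wasserstein distance $d_W\ge\dd$, where $F$ is $1$-Lipschitz;
\item the Kolmogorov distance $d_K$, where $F$ is the indicator of a half-line.
\end{itemize}
The rate is
\[\varepsilon_t=e^{-\lambda t/2}\Big(1+\int_0^te^{(\lambda-\rho)s}ds\Big)\asymp
\begin{cases}e^{-(\rho-\lambda/2)t}&\text{if }\rho<\lambda,\\ (1+t)e^{-\lambda t/2}&\text{if }\rho=\lambda,\\ e^{-\lambda t/2}&\text{if }\rho>\lambda.\end{cases}\]
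The following drift condition is assumed only where we say so.

\begin{assu}\label{A3}
We have $\inf V>0$, and $M_{t_0}V^3\le e^{\omega_0t_0}V^3+Ch$ for some $\omega_0<0$ and $t_0,C>0$.
\end{assu}

It holds with every $\omega_0<0$ if $V\equiv1$ and $M_{t_0}1\lesssim h$ for some $t_0$. This covers the case $V\equiv 1$, $\inf h>0$, and also condition (Ha) of \cite{DH}. It is automatic if $\inf V>0$ and $\rho>\lambda$.

\begin{thm}[Small branching case]\label{t:small}
Let $2\rho>\lambda$. For all $x\in\mathcal X$ and $t\ge0$,
\[\dd\big(Y_t,\sigma\sqrt W\cZ\big)\lesssim V^*(x)\,\varepsilon_t .\]
If $\rho\neq\lambda$, or if Assumption~\ref{A3} holds, the same bound holds for $d_W$.
\end{thm}

The exponent is larger than that of \eqref{CZrate} for every $\rho$, and more than twice as large when $\rho\le\lambda$.

\begin{thm}[Critical branching case]\label{t:crit}
Let $2\rho=\lambda$. For all $x\in\mathcal X$ and all $t$ with $\sigma_t>0$,
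\[d_W\big(Y_t/\sigma_t,\sqrt W\cZ\big)\lesssim V^*(x)/\sigma_t .\]
\end{thm}

The rate is $t^{-1/2}$ when $\sigma_t^2\asymp t$. Since we normalise by $\sigma_t$, we do not need $\sigma_t^2/t$ to converge.

\begin{thm}[Berry--Esseen bounds]\label{t:kol}
Suppose that Assumption~\ref{A3} holds and that $\sigma_t$ is not identically zero.
\begin{enumerate}
\item If $2\rho=\lambda$, then $d_K(Y_t/\sigma_t,\sqrt W\cZ)\lesssim V^*(x)/\sigma_t$ whenever $\sigma_t>0$.
\item If $2\rho>\lambda$, then $d_K(Y_t,\sigma\sqrt W\cZ)\lesssim V^*(x)e^{-\alpha t}$ for some $\alpha>0$. Moreover, if $0<\beta\le\min(\frac12,\frac\rho\lambda-\frac12)$ and $\beta\lambda<-\omega_0$, then
\begin{equation}\label{BE}
d_K\big(Y_t,\sigma\sqrt W\cZ\big)\lesssim V^*(x)e^{-\beta\lambda t}+\E_x\big[1\wedge(e^{\lambda t}W)^{-\beta};\,W>0\big].
\end{equation}
When $\rho=\lambda$ and $\beta=\frac12$, the right-hand side is to be multiplied by $1+t$.
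\end{enumerate}
\end{thm}

Thus the rate $\varepsilon_t$ also holds for $d_K$ if $\beta=\min(\frac12,\frac\rho\lambda-\frac12)$ is allowed and $\E_x[W^{-\beta};W>0]<\infty$. The last theorem shows that the rates are optimal, and that both conditions on $\beta$ reflect real obstructions.

\begin{thm}[Optimality]\label{t:opt}\leavevmode
\begin{enumerate}
\item For each value of $\rho/\lambda$ in $[\frac12,\infty)$, there are a process with at most two types, $V=h\equiv1$ and $\E W^{-1/2}<\infty$, and a function $f$, with the following property as $t\to\infty$. The distances $\dd$, $d_W$ and $d_K$ above are all of exact order $\varepsilon_t$ if $2\rho>\lambda$, and of exact order $1/\sigma_t\asymp t^{-1/2}$ if $2\rho=\lambda$.
\item Let $\rho>\lambda$ and let Assumption~\ref{A3} hold with $\omega_0<-\lambda/2$. If $f$ is integer-valued, $\gamma(f)=0$ and $\sigma>0$, then for each fixed $x$ with $h(x)>0$,
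\[d_K\big(Y_t,\sigma\sqrt W\cZ\big)\asymp\E_x\big[1\wedge(e^{\lambda t}W)^{-1/2};\,W>0\big].\]
In particular, the rate $e^{-\lambda t/2}$ holds if and only if $\E_x[W^{-1/2};W>0]<\infty$.
\item For each $\mu\ge0$ there is a two-type process with $V\equiv1$ and $\rho\ge\lambda$ that satisfies the inequality of Assumption~\ref{A3} with $\omega_0=-\mu$, and for which $d_K(Y_t,\sigma\sqrt W\cZ)\gtrsim e^{-\mu t}$. This happens with $\sigma>0$, $h(x)>0$ and $\E_x[W^{-1/2};W>0]<\infty$. For $\mu=0$, the Kolmogorov distance does not even tend to zero.
\end{enumerate}
\end{thm}

One borderline case remains open. If $\rho=\lambda$ and Assumption~\ref{A3} fails, we have the sharp rate for $\dd$. For $d_W$ we only get every exponent below $\lambda/2$, by lowering $\rho$. As in \cite{CZ}, the large branching case is not treated, apart from Remark~\ref{r:mart}.

\section{Properties of the intrinsic martingale and of the variance}\label{s:mom}

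Put $b_t=e^{(\lambda-\rho)t}$ and $a_t=1+\int_0^tb_s\,ds$, so that $\varepsilon_t=e^{-\lambda t/2}a_t$ and $b_t\lesssim a_t$. If $2\rho\ge\lambda$, then $a_t\lesssim e^{\lambda t/2}$.

\subsection{Moments}
Assumption~\ref{A2} gives $M_tV^k\lesssim e^{\lambda t}V^k$ for $k\le3$. Minkowski's inequality, applied conditionally on $\F_s$, gives $\|Z_{s+r}(V)\|_3\lesssim\|Z_s(V)\|_3$ for $r\le t^*$. So Assumption~\ref{A1} holds on every bounded time interval. We shall use the inequality of von Bahr and Esseen \cite{vBE} for martingale differences:
\begin{equation}\label{vbe}
\E\Big|\sum\xi_i\Big|^{3/2}\le2\sum\E|\xi_i|^{3/2}.
\end{equation}

\begin{lemma}\label{l:mom}
For integers $k\ge0$, $\E_x[Z_k(V^2)^{3/2}]\lesssim e^{3\lambda k/2}V^3(x)$. Moreover, $W_t$ converges in $L^3$, and $\E_x[W^3]+\E_x[W^{3/2}]\lesssim V^3(x)$.
\end{lemma}

\begin{proof}
Write
\[Z_k(V^2)=M_kV^2(x)+\sum_{i<k}\sum_{u\in\N_i}\big(Z_1^u(M_{k-i-1}V^2)-M_{k-i}V^2(X^u_i)\big).\]
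Since $Z_1(V^2)\le Z_1(V)^2$, each summand has conditional moment of order $3/2$ at most $Ce^{3\lambda(k-i)/2}V^3(X_i^u)$. The first claim follows from \eqref{vbe}. By Rosenthal's inequality, conditionally on $\F_k$,
\[\E_x|W_{k+1}-W_k|^3\lesssim e^{-3\lambda k}\,\E_x\big[Z_k(V^2)^{3/2}+Z_k(V^3)\big]\lesssim e^{-3\lambda k/2}V^3(x).\]
Hence the martingale is bounded in $L^3$ by $CV(x)$. Finally, $W^{3/2}\le W+W^3$ and $\E_xW=h(x)\lesssim V^3(x)$.
\end{proof}

\subsection{The variance}
Let $m_t(x)=\E_xA_t$ and $v_t(x)=\Var_xA_t$. Then $|m_t|\lesssim b_tV$. Since $A_{s+r}=\sum_{u\in\N_s}A^u_r$,
\begin{equation}\label{totvar}
m_{s+r}=M_sm_r,\qquad v_{s+r}=M_sv_r+\Var_\cdot\big(Z_s(m_r)\big).
\end{equation}
For $s\le1$, the last term is at most $Cb_r^2V^2$.

\begin{lemma}\label{l:var}
The function $\sigma_t$ is non-decreasing and, for $0\le r\le t$,
\[\sigma_t^2-\sigma_r^2\lesssim\sum_{0\le j\le t-r}e^{(\lambda-2\rho)(r+j)},\qquad |v_r-\sigma_r^2e^{\lambda r}h|\lesssim a_rb_rV^2 .\]
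\end{lemma}

\begin{proof}
The first two claims follow by integrating \eqref{totvar} against $\gamma$, in steps of length at most one. For $r\le1$ we have $v_r\lesssim V^2$. Iterating \eqref{totvar} therefore gives $v_r=\sum_{0\le i\le r}M_i\varphi_i$ with $|\varphi_i|\lesssim b_{r-i}^2V^2$. By Assumption~\ref{A2},
\[|v_r-\gamma(v_r)h|\lesssim\sum_ib_ib_{r-i}^2V^2=b_r\sum_ib_{r-i}V^2\lesssim a_rb_rV^2.\qedhere\]
\end{proof}

\subsection{A weighted harmonic moment}
Let $\omega_*=\lambda-\rho$, or $\omega_*=\min(\lambda-\rho,\omega_0)$ under Assumption~\ref{A3}. For every $\omega>\omega_*$ and every large enough integer $p$,
\begin{equation}\label{drift}
M_p\bV\le\tfrac14e^{\omega p}\,\bV+C_ph .
\end{equation}
This follows from Assumption~\ref{A2}, or by iterating Assumption~\ref{A3}.

The next lemma controls the particles that live in a population of small total variance. It is the reason why no lower bound on $h$ is needed.

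\begin{lemma}\label{l:harm}
Let $\omega\in(\omega_*,\lambda)$, $\omega\ne0$, and $J_k=\max(1,e^{\omega k})$. Let $B\ge0$ be a functional of the process such that
\begin{equation}\label{hypB}
\|B\|_{L^{3/2}(\PP_y)}\le C_0V^2(y)\ \text{ for all }y,\qquad\int\E_y[B]\,\gamma(dy)\ge1/C_0 .
\end{equation}
For $u\in\N_k$, put $B^{-u}=\sum_{v\in\N_k\setminus\{u\}}B^v$. Then for all $K>0$ and all integers $k\ge0$,
\[\E_x\sum_{u\in\N_k}\frac{\bV(X^u_k)}{K+B^{-u}}\lesssim V^*(x)\Big(1+\frac{J_k}K\Big),\]
where the constant depends on $B$ only through $C_0$.
\end{lemma}

\begin{proof}
Let $\Sigma=\sum_{u\in\N_k}B^u$. For $w\in\N_i$ with $i\le k$, let $\Sigma_w$ be the part of this sum over the descendants of $w$. Put $l=k-i$ and $y=X_i^w$.

By Assumption~\ref{A2} and \eqref{hypB}, $\E[\Sigma_w|\F_i]\ge e^{\lambda l}\big(h(y)/C_0-Ce^{-\rho l}V^2(y)\big)$. By Minkowski's inequality and Lemma~\ref{l:mom}, $\E[\Sigma_w^{3/2}|\F_i]\lesssim e^{3\lambda l/2}V^3(y)$. Thus $\E[\Sigma_w;\Sigma_w>Le^{\lambda l}|\F_i]\lesssim L^{-1/2}e^{\lambda l}V^3(y)$. So for every $\delta>0$ there are $L$ and $l_0$ such that
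\begin{equation}\label{hB}
h(y)\le C_0e^{-\lambda l}\,\E[\Sigma_w;\Sigma_w\le Le^{\lambda l}\,|\,\F_i]+\delta\bV(y),\qquad l\ge l_0 .
\end{equation}
Fix $p$ as in \eqref{drift}, and then $\delta$ with $C_p\delta\le\frac12e^{\omega p}$. With $\psi(z)=1/(K+z_+)$, define
\[I_i=\E_x\sum_{w\in\N_i}\bV(X^w_i)\,\psi\big(\Sigma-\Sigma_w-Le^{\lambda(k-i)}\big).\]
The quantity to be bounded is at most $I_k$, and $I_0=\bV(x)/K$.

The argument of $\psi$ decreases when a particle is replaced by its ancestor. Also, $\Sigma-\Sigma_w$ is independent of $Z^w$ given $\F_i$. Hence
\[I_{i+j}\le\E_x\sum_{w\in\N_i}M_j\bV(X^w_i)\,\psi\big(\Sigma-\Sigma_w-Le^{\lambda l}\big).\]
In particular $I_{i+j}\lesssim I_i$ for bounded $j$. For $j=p$ and $l\ge\max(l_0,p)$, we use \eqref{drift}, \eqref{hB} and the same independence:
\[I_{i+p}\le e^{\omega p}I_i+Ce^{-\lambda l}\,\E_x\big[\Sigma\,\psi(\Sigma-2Le^{\lambda l})\big]\le e^{\omega p}I_i+C\big(e^{-\lambda l}+K^{-1}\big).\]
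The last step uses $z\psi(z-c)\le1+c/K$. Iterating from $i=0$ gives
\[I_k\lesssim e^{\omega k}\bV(x)/K+\sum_{l\le k}e^{\omega l}(e^{-\lambda l}+K^{-1}),\]
which proves the lemma.
\end{proof}

\section{Proof of the smooth and Wasserstein bounds by Lindeberg's method}\label{s:lind}

Let $2\rho\ge\lambda$. Until the proof of the theorems, we assume that $\sigma_{r_0}>0$ for some integer $r_0\ge1$. To treat both cases together, put
\[(\varsigma_t,\chi)=(\sigma,0)\ \text{ if }2\rho>\lambda,\qquad(\varsigma_t,\chi)=(\sigma_t,1)\ \text{ if }2\rho=\lambda,\qquad s_t=\varsigma_te^{\lambda t/2}.\]
For $t\ge r_0$ we have $\varsigma_t\gtrsim1$, and hence $b_t\lesssim a_t\lesssim s_t$.

\subsection{Decomposition of the fluctuations}
Fix $t\ge r_0$ and let $n=\lfloor t\rfloor-r_0$. For an integer $0\le k\le n$, we always write $r=t-k$. Define
\[\Omega=s_t^2W,\qquad\Delta_r=v_r-\varsigma_t^2e^{\lambda r}h,\qquad c_k=(1+k)^\chi a_rb_r .\]
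Lemma~\ref{l:var} gives $|\Delta_r|\lesssim c_kV^2$. We also have
\begin{equation}\label{sumc}
\sum_{k\le n}c_ke^{-\lambda r/2}\lesssim\sum_{k\le n}(1+k)^\chi b_r\lesssim a_t .
\end{equation}
For $u\in\N_k$, define
\begin{align*}
\xi^u&=Z^u_1(m_{r-1})-m_r(X^u_k),&\zeta^u&=Z^u_1(\Delta_{r-1})-M_1\Delta_{r-1}(X^u_k)&&\text{if }k<n,\\
\xi^u&=A^u_r-m_r(X^u_k),&\zeta^u&=\varsigma_t^2e^{\lambda r}\big(h(X^u_k)-W^u\big)&&\text{if }k=n.
\end{align*}
These variables are centred given $\F_k$. Here a particle is identified together with its time $k$, and $\sum_u$ runs over all $k\le n$ and $u\in\N_k$. Let $q^u=\E[(\xi^u)^2|\F_k]$ and $T=\sum_uq^u$.

By \eqref{totvar}, $q^u=(\Delta_r-M_1\Delta_{r-1})(X^u_k)$ for $k<n$, while $q^u=v_r(X^u_k)$ for $k=n$. Telescoping gives the two identities on which the proof rests:
\begin{equation}\label{decomp}
A_t=m_t(x)+\sum_u\xi^u,\qquad T-\Omega=\Delta_t(x)+\sum_u\zeta^u .
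\end{equation}

For $u\in\N_k$, let $U^u$ be the sum of the $q^v$ over the descendants $v$ of $u$ at times $k+1,\dots,n$. Put $T^u=q^u+U^u$ and $\Omega^u=\varsigma_t^2e^{\lambda r}W^u$. Then $T^u$ is the functional $T$ with horizon $r$, evaluated on $Z^u$. Its conditional mean is $v_r(X^u_k)$.

\begin{lemma}\label{l:inc}
Conditionally on $\F_k$, with $V=V(X^u_k)$,
\[\|\xi^u\|_3\lesssim b_rV,\quad\|\zeta^u\|_{3/2}\lesssim c_kV^2,\quad\|\Omega^u\|_{3/2}\lesssim\varsigma_t^2e^{\lambda r}V^2,\quad\|T^u\|_{3/2}\lesssim s_r^2V^2 .\]
\end{lemma}

\begin{proof}
The first three bounds follow from Assumption~\ref{A1} and Lemma~\ref{l:mom}. For $k=n$, note that $r_0\le r<r_0+1$ and $\varsigma_t^2\lesssim(1+n)^\chi$. It suffices to prove the last bound for $k=0$, since the horizon is arbitrary. By \eqref{vbe} and $c_k\lesssim(1+k)e^{\lambda r}$,
\[\E_x\Big|\sum_u\zeta^u\Big|^{3/2}\lesssim\sum_kc_k^{3/2}e^{\lambda k}V^3(x)\lesssim e^{3\lambda t/2}V^3(x).\]
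The bound now follows from \eqref{decomp}.
\end{proof}

\subsection{The replacement argument}

\begin{proposition}\label{p:main}
Let $t\ge r_0$.
\begin{enumerate}
\item If $F\in C^3(\mathbb R)$ is bounded with bounded derivatives, then
\[\big|\E_xF(A_t)-\E_xF\big(m_t(x)+s_t\sqrt W\cZ\big)\big|\lesssim\bV(x)\,a_t\big(s_t\|F''\|_\infty+s_t^2\|F'''\|_\infty\big).\]
\item If $\rho\ne\lambda$ or Assumption~\ref{A3} holds, then $d_W(A_t,s_t\sqrt W\cZ)\lesssim V^*(x)a_t$.
\end{enumerate}
\end{proposition}

\begin{proof}
In case (1), let $\eta=0$. In case (2), let $F$ be $1$-Lipschitz and $\eta=a_t$. Put $G(y,v)=\E F(y+\sqrt v\cZ)$, and denote derivatives in $y$ by primes, so that $\partial_vG=G''/2$. For $D\ge\eta^2$, set $\Gamma(D)=\|F'''\|_\infty$ in case (1) and $\Gamma(D)=1/D$ in case (2). Then $|G'''(y,v)|\lesssim\Gamma(D)$ for $v\ge D$.

For $U\ge0$, the function $\phi=G(\cdot,D+U)-G(\cdot,D)$ satisfies
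\begin{equation}\label{phi}
|\phi'|\lesssim\nu(U,D):=\min\big(\|F'\|_\infty,U\Gamma(D)\big),\qquad|\phi''|\lesssim\sqrt{\Gamma(D)\nu(U,D)} .
\end{equation}
The first bound comes from the heat equation. The second comes from Landau's inequality $\|\phi''\|_\infty^2\le4\|\phi'\|_\infty\|\phi'''\|_\infty$.

For $u\in\N_k$, let $\cG^u$ be generated by $\F_k$ and the subpopulations of the other particles of $\N_k$.

\smallskip\noindent\emph{Step 1: the last generation.}
Given $\F_n$, $A_t-Z_n(m_{t-n})$ is a sum of independent centred variables, with total variance $Q=\sum_{u\in\N_n}q^u$. We replace $\E_xF(A_t)$ by $\E_xG(Z_n(m_{t-n}),\eta^2+Q)$.

In case (1), Lindeberg's classical bound gives an error $\mathcal E_1\lesssim\|F'''\|_\infty\E_xZ_n(V^3)$. In case (2) we use the mean central limit theorem \cite{Gol}: such a sum is within Wasserstein distance $Q^{-1}\sum\E|\xi^u|^3$ of $\sqrt Q\cZ$. If $Q\le\eta^2$, we use the trivial bound $2\eta$ instead. Thus in case (2),
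\[\mathcal E_1\lesssim\eta+\E_x\big[Z_n(V^3)/(\eta^2+Q)\big].\]

\smallskip\noindent\emph{Step 2: the earlier generations.}
For $k=n-1,\dots,0$, we go through the particles $u\in\N_k$ in an $\F_k$-measurable order. For each of them, we remove $\xi^u$ from the first argument of $G$ and add $q^u$ to the second. At the end we reach $\E_xG(m_t(x),\eta^2+T)$. The change caused by $u$ is
\[G(y+\xi^u,D^u+U^u)-G(y,D^u+U^u+q^u),\]
where $y$ and $D^u$ are $\cG^u$-measurable, and $D^u\ge\eta^2+\sum_{v\in\N_k\setminus\{u\}}U^v$.

Put $\bar\xi^u=|\xi^u|+\sqrt{q^u}$, and note that $G(y,v+q)=\E G(y+\sqrt q\cZ,v)$. By Taylor's formula, the change equals
\[\xi^uG'(y,D^u+U^u)+\tfrac12\big((\xi^u)^2-q^u\big)G''(y,D^u+U^u)+O\big((\bar\xi^u)^3\Gamma(D^u)\big).\]
Both $\xi^u$ and $(\xi^u)^2-q^u$ are centred given $\cG^u$. So we may subtract $G'(y,D^u)$ and $G''(y,D^u)$ from the two derivatives without changing the expectation. By \eqref{phi} and $\bar\xi^2\sqrt{\Gamma\nu}\le\bar\xi^3\Gamma+\bar\xi\nu$, the total error of this step is
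\[\mathcal E_2\lesssim\sum_{k<n}\E_x\sum_{u\in\N_k}\Big((\bar\xi^u)^3\Gamma(D^u)+\bar\xi^u\nu(U^u,D^u)\Big).\]

\smallskip\noindent\emph{Step 3: from $T$ to $\Omega$.}
For $\tau\in[0,1]$, let $R=\tau T+(1-\tau)\Omega$. Then
\[\frac d{d\tau}\E_xG(m_t(x),\eta^2+R)=\tfrac12\E_x\big[(T-\Omega)\,G''(m_t(x),\eta^2+R)\big].\]
For $u\in\N_k$, put $R^u=\tau T^u+(1-\tau)\Omega^u$ and $\widetilde D^u=\eta^2+R-R^u$. Then $\widetilde D^u$ is $\cG^u$-measurable and $\widetilde D^u\ge\eta^2+\sum_{v\in\N_k\setminus\{u\}}R^v$. We insert \eqref{decomp} and use $\E[\zeta^uG''(m_t(x),\widetilde D^u)\,|\,\cG^u]=0$. By \eqref{phi}, passing to $\E_xG(m_t(x),\eta^2+\Omega)$ costs
\[\mathcal E_3\lesssim|\Delta_t(x)|\sup_{y,\,v\ge\eta^2}|G''(y,v)|+\sup_\tau\E_x\sum_u|\zeta^u|\sqrt{\Gamma(\widetilde D^u)\,\nu(R^u,\widetilde D^u)} .\]

Let $\varrho^2=(\tau\varsigma_r^2+(1-\tau)\varsigma_t^2)e^{\lambda r}$, so that $s_r\le\varrho\le\varsigma_te^{\lambda r/2}$. Lemma~\ref{l:inc} and H\"older's inequality give, with $V=V(X^u_k)$,
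\begin{equation}\label{holder}
\E[(\bar\xi^u)^3|\cG^u]\lesssim b_r^3V^3,\qquad\E[\bar\xi^uU^u|\cG^u]\lesssim b_rs_r^2V^3,\qquad\E\big[|\zeta^u|\sqrt{R^u}\,\big|\,\cG^u\big]\lesssim c_k\varrho V^3 .
\end{equation}

\smallskip\noindent\emph{Conclusion in case (1).}
Use $\nu(U,D)\le U\|F'''\|_\infty$, $M_kV^3\lesssim e^{\lambda k}V^3$ and $b_r\lesssim s_r$. The sum of the three errors is at most a constant times
\[\bV(x)\Big(a_tb_t\|F''\|_\infty+\|F'''\|_\infty\sum_{k\le n}e^{\lambda k}\big(b_rs_r^2+c_k\varsigma_te^{\lambda r/2}\big)\Big).\]
Since $e^{\lambda k}s_r^2\le s_t^2$, the claim follows from \eqref{sumc}.

\smallskip\noindent\emph{Conclusion in case (2).}
If $\rho<\lambda$, take $\omega=\frac32(\lambda-\rho)$ in Lemma~\ref{l:harm}, so that $J_k=b_k^{3/2}$. Otherwise $\omega_*<0$, and we take $\omega<0$, so that $J_k=1$.

We apply that lemma to $B^u=q^u$ (for $k=n$), to $B^u=U^u/s_r^2$ (for $k<n$), and to $B^u=R^u/\varrho^2$. The first condition in \eqref{hypB} holds uniformly by Lemma~\ref{l:inc}. The integrals in the second condition are at least $\sigma_{r_0}^2$, $\sigma_{r-1}^2/\varsigma_r^2$ and $\sigma_r^2/\varsigma_r^2$ respectively. These are bounded below by Lemma~\ref{l:var}. In the estimates that follow, we omit the factor $V^*(x)$.

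The first choice of $B^u$ gives $\mathcal E_1\lesssim\eta+J_n/\eta^2$.

For $\mathcal E_2$, take $B^u=U^u/s_r^2$. The lemma with $K=\eta^2/s_r^2$ gives
\[\E_x\sum_{u\in\N_k}\frac{(\bar\xi^u)^3}{D^u}\lesssim\frac{b_r^3}{s_r^2}+\frac{b_r^3J_k}{\eta^2}\lesssim b_r+\frac{c_kJ_k}{\eta}.\]
Next, $\nu(U^u,D^u)\le\min(1,B^u/B^{-u})\le2B^u/\sum_vB^v$, with the convention $0/0=0$. Hence $\sum_{u\in\N_k}\nu(U^u,D^u)\le2$. Let $H=J_k^{1/3}$. The particles with $\bar\xi^u\le Hb_r$ contribute at most $2Hb_r$ to $\sum_{u\in\N_k}\bar\xi^u\nu(U^u,D^u)$. For the others, \eqref{holder} gives
\[\E\big[\bar\xi^u\nu(U^u,D^u);\,\bar\xi^u>Hb_r\,\big|\,\cG^u\big]\lesssim b_rV^3\min\Big(\frac1{H^2},\frac1{B^{-u}}\Big)\le\frac{2b_rV^3}{H^2+B^{-u}} .\]
By the lemma with $K=H^2$, they contribute at most $Cb_r(1+J_k/H^2)\lesssim b_rH$.

For $\mathcal E_3$, the first term is at most $Ca_tb_t/\eta\lesssim a_t$. Take $B^u=R^u/\varrho^2$. The square root in the second term is at most $\min(1/\eta,\sqrt{R^u}/\widetilde D^u)$. So the conditional expectation of the summand is at most a constant times
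\[c_k\bV(X^u_k)\min\Big(\frac1\eta,\frac1{\varrho B^{-u}}\Big)\le\frac{2c_k\bV(X^u_k)}{\eta+\varrho B^{-u}} .\]
By the lemma with $K=\eta/\varrho$, generation $k$ contributes at most $C(c_k/s_r+c_kJ_k/\eta)$.

Removing $m_t(x)$ and $\eta^2$ from $G(m_t(x),\eta^2+\Omega)$ costs at most $|m_t(x)|+\eta$. Collecting the terms and using \eqref{sumc},
\[d_W(A_t,s_t\sqrt W\cZ)\lesssim V^*(x)\Big(a_t+\sum_{k\le n}\Big(b_rJ_k^{1/3}+\frac{c_kJ_k}{a_t}\Big)\Big).\]
If $\rho\ge\lambda$, then $J_k=1$ and $c_k\le a_tb_r$, so the sum is $O(a_t)$. If $\rho<\lambda$, then $a_r\asymp b_r=b_t/b_k$. Each summand is then $O((1+k)b_tb_k^{-1/2})$, and the sum is again $O(a_t)$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{t:small} and~\ref{t:crit}]
If $\sigma_t\equiv0$, Lemma~\ref{l:var} gives $\E_xA_t^2\lesssim a_t^2V^2(x)$, which is enough. Otherwise fix $r_0$. For $t<r_0$ the bounds follow from $\E_x|A_t|+\E_x\sqrt W\lesssim V^*(x)$. For $t\ge r_0$, rescale Proposition~\ref{p:main} and use $|m_t|\lesssim a_tV$. In the critical case, $a_t/s_t\asymp1/\sigma_t$.
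\end{proof}

\begin{remark}\label{r:mart}
For $f=h$ and $\sigma_0>0$, the proof of part (1) works for every $\rho>0$. Indeed $m_r=0$, $v_r=M_rv_0$ and $\sigma_t=\sigma_0$, so Step 2 is empty and we may take $c_k=b_r$. The bound on $T^u$ comes directly from Lemma~\ref{l:mom}. This gives
\[\dd\big(e^{\lambda t/2}(W_t-W),\sigma_0\sqrt W\cZ\big)\lesssim V^*(x)\,e^{-\lambda t/2}\Big(1+\int_0^te^{(\lambda/2-\rho)s}ds\Big).\]
The exponent $\min(\rho,\lambda/2)$ improves on the exponent $\lambda\rho/(\lambda+2\rho)$ of \cite[Theorem 2.2]{CZ}.
\end{remark}

\section{Proof of the Berry--Esseen bounds}\label{s:kol}

Assumption~\ref{A3} is now in force. The characteristic functions of $A_t$ and of its Gaussian approximation evolve under the same nonlinear semigroup. Proposition~\ref{p:main} shows that they are close at bounded frequencies. We reach high frequencies by a stability estimate for this semigroup.

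\subsection{Stability of the generating semigroup}
For complex $g$ with $|g|\le1$, put $S_kg(x)=\E_x\prod_{u\in\N_k}g(X^u_k)$. For $0\le g\le1$ and $\varphi\ge0$, put
\[\cL^g_k\varphi(x)=\E_x\sum_{u\in\N_k}\varphi(X^u_k)\prod_{v\ne u}g(X^v_k)\le M_k\varphi(x).\]
This quantity is increasing in $g$. Expanding the products and using the branching property, we get
\begin{align}
|S_kg_1-S_kg_2|&\le\cL^g_k|g_1-g_2|&&\text{if }|g_1|,|g_2|\le g,\label{F1}\\
\cL^g_k(\tilde g-g)&\le S_k\tilde g-S_kg&&\text{if }g\le\tilde g\le1,\label{F2}\\
\cL^g_{k+p}\varphi&\le\cL^{S_pg}_kM_p\varphi.\label{F3}
\end{align}
For real $j$, let $\ell_j(y)=\E_y\exp(-e^{\lambda j}W)$, so that $S_k\ell_j=\ell_{j+k}$. Let $\pi(y)=\PP_y(W=0)$, so that $S_k\pi=\pi$. Finally, put $\Lambda_k=\ell_k(x)-\pi(x)$.

\begin{lemma}\label{l:stab}
Let $\omega\in(\omega_0,0)$. There are $\kappa,\alpha>0$ such that, with $g=\min(1,\ell_0+\kappa\bV)$ and $D_k=\cL^g_k\bV(x)$,
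\[\Lambda_k+\PP_x(Z_k\ne0,W=0)\lesssim D_k\lesssim\bV(x)e^{-\alpha k},\qquad D_k\lesssim\bV(x)e^{\omega k}+\sum_{i\le k}e^{\omega(k-i)}\Lambda_i .\]
\end{lemma}

\begin{proof}
The two terms on the left equal $(S_k\ell_0-S_k\pi)(x)$ and $(S_k\pi-S_k0)(x)$. By \eqref{F1}, each is at most $\cL^g_k1(x)\lesssim D_k$, since $\inf V>0$.

We have $h(y)\le\E_y[W;W\le L]+CL^{-2}V^3(y)$. So for any $j<j'$ and $\delta>0$ there is $C$ with $h\le C(\ell_j-\ell_{j'})+\delta\bV$. Fix $p\ge2$ as in \eqref{drift}. Then for some $C_1$,
\begin{equation}\label{drift2}
M_p\bV\le\tfrac12e^{\omega p}\bV+C_1\min(\ell_0-\ell_{p-1},\ \ell_{-1}-\ell_0).
\end{equation}
Choose $\kappa$ with $C_1\kappa\le e^{2\omega p}/8$, and let $\tilde g=\min(1,\ell_{-1}+\kappa\bV)\ge g$. By \eqref{F1} and \eqref{drift2},
\[S_p\tilde g\le\ell_{p-1}+\kappa M_p\bV\le\ell_0+\kappa\bV.\]
Hence $S_pg\le S_p\tilde g\le g$.

Now $\ell_{-1}-\ell_0\le\tilde g-g+\kappa\bV$. So \eqref{F3}, \eqref{drift2} and \eqref{F2} give
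\[D_{k+p}\le\big(\tfrac12e^{\omega p}+C_1\kappa\big)D_k+C_1(S_k\tilde g-S_kg)(x).\]
For $k\ge p$, we have $S_k\tilde g(x)\le S_{k-p}g(x)\le\ell_{k-p}(x)+\kappa D_{k-p}$ by \eqref{F1}. Also $S_kg\ge\ell_k$. Therefore
\begin{equation}\label{rec}
D_{k+p}\le\tfrac58e^{\omega p}D_k+\tfrac18e^{2\omega p}D_{k-p}+C_1(\Lambda_{k-p}-\Lambda_k),\qquad k\ge p .
\end{equation}
Since $D_k\lesssim\bV(x)$ for $k<2p$, induction on $e^{-\omega k}D_k$ gives the last claim of the lemma.

Finally, let $E_k=D_k+\frac14D_{k-p}+C_1\Lambda_{k-p}$. By \eqref{rec}, $E_{k+p}\le E_k-\frac18(D_k+D_{k-p})$. Since $\Lambda_{k-p}\lesssim D_{k-p}$, this gives $E_{k+p}\le(1-c)E_k$ for some $c>0$. The exponential decay follows.
\end{proof}

\subsection{Proof of Theorem~\ref{t:kol}}
We use the smoothing inequality \cite[Chapter V, Theorem 1]{Pet} in the following form. If $\mu_1,\mu_2$ are finite positive measures of equal mass and $\Theta>0$, then
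\begin{equation}\label{ess}
\sup_y|(\mu_1-\mu_2)((-\infty,y])|\lesssim\int_{-\Theta}^\Theta\frac{|\widehat\mu_1(\theta)-\widehat\mu_2(\theta)|}{|\theta|}d\theta+\sup_y\mu_2([y,y+\Theta^{-1}]).
\end{equation}
Let $\mu_1$ and $\mu_2$ be the laws of $A_t$ and $s_t\sqrt W\cZ$, each with the atom $\PP_x(Z_t=0)\delta_0$ removed. They are positive measures, because $A_t=W=0$ on $\{Z_t=0\}$. The bounds are trivial for bounded $t$, so let $t$ be large.

Put $e_k=\varepsilon_{t-k}$ in the small case and $e_k=(1+k)/\sigma_t$ in the critical case. Put $\Phi_r(y)=\E_ye^{i\theta A_r}$. If $r\ge r_0$ and $|\theta|s_r\lesssim1$, Proposition~\ref{p:main}(1) and $|m_r|\lesssim a_rV$ give
\begin{equation}\label{cf}
\big|\Phi_r(y)-\E_ye^{-\theta^2s_r^2W/2}\big|\lesssim|\theta|a_r\bV(y).
\end{equation}
Taking $r=t$, the range $\theta^2s_t^2<2$ contributes at most $C\bV(x)e_0$ to the integral in \eqref{ess}.

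Now let $\theta^2s_t^2/2=e^{\lambda(k+j)}$, with $k\ge0$ an integer and $j\in[0,1)$. Suppose that $r=t-k\ge r_0$. Then
\[\widehat\mu_1(\theta)-\widehat\mu_2(\theta)=(S_k\Phi_r-S_k\ell_j)(x),\qquad\theta^2s_r^2/2=e^{\lambda j}\varsigma_r^2/\varsigma_t^2 .\]
By \eqref{cf} and Lemma~\ref{l:var},
\[|\Phi_r-\ell_j|\lesssim\frac{\varepsilon_r}{\varsigma_t}\bV+\frac{\varsigma_t^2-\varsigma_r^2}{\varsigma_t^2}h,\qquad\text{so that}\qquad|\Phi_r-\ell_j|\le C_2e_k\bV\]
for some $C_2$.

We choose an integer $k^*\le t-r_0$ such that $C_2e_k\le\kappa$ for all $k\le k^*$. In the small case we can take $k^*=t-O(1)$. In the critical case we take $k^*=\lfloor\kappa\sigma_t/C_2\rfloor-1$, which is $O(\sqrt t)$. If this number is negative, then $\sigma_t\lesssim1$ and there is nothing to prove.

For $k\le k^*$, both $|\Phi_r|$ and $\ell_j$ are at most $g$. So \eqref{F1} gives $|\widehat\mu_1(\theta)-\widehat\mu_2(\theta)|\le C_2e_kD_k$. The set of $\theta$ corresponding to a given $k$ has mass $\lambda$ under $d\theta/|\theta|$.

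Define $\Theta$ by $\Theta^2s_t^2/2=e^{\lambda(k^*+1)}$. The last term in \eqref{ess} is at most
\[\PP_x(Z_{k^*}\ne0,W=0)+C\,\E_x\big[1\wedge(e^{\lambda k^*}W)^{-1/2};W>0\big].\]
We split the expectation along the levels $W\asymp e^{-\lambda k}$, and use $\PP_x(0<W\le e^{-\lambda k})\le e\Lambda_k\lesssim D_k$. Altogether,
\begin{equation}\label{master}
d_K(A_t,s_t\sqrt W\cZ)\lesssim\bV(x)e_0+e^{-\lambda k^*/2}+\sum_{k\le k^*}\big(e_k+e^{-\lambda(k^*-k)/2}\big)D_k .
\end{equation}

In the critical case, the exponential decay of $D_k$ bounds \eqref{master} by $CV^*(x)(\sigma_t^{-1}+e^{-ck^*})\lesssim V^*(x)/\sigma_t$. This proves (1).

In the small case, \eqref{master} is at most $C\big(V^*(x)\varepsilon_t+\sum_{k\le t}\varepsilon_{t-k}D_k\big)$, which decays exponentially. For \eqref{BE}, take $\omega\in(\omega_0,-\beta\lambda)$ in Lemma~\ref{l:stab}. For $r\le t$ we have $\varepsilon_r\lesssim e^{-\beta\lambda r}$, up to the factor $1+t$ in the exceptional case. Moreover,
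\[\sum_{k\le t}e^{\beta\lambda k}D_k\lesssim\bV(x)+\sum_{i\le t}e^{\beta\lambda i}\Lambda_i\lesssim\bV(x)+\E_x\big[e^{\beta\lambda t}\wedge W^{-\beta};W>0\big].\]
This proves (2).\qed

\section{Applications}\label{s:app}

We begin with a criterion for harmonic moments. Suppose that $V\equiv1$ and $\inf h>0$, that the population never decreases, and that each particle gives birth at rate at least $\nu_0$. Then $c=\sup\ell_0<1$ by the Paley--Zygmund inequality. Comparison with a Yule process gives $\ell_k(x)\le\E_xc^{|\N_k|}\lesssim e^{-\nu_0k}$. Hence
\begin{equation}\label{harm}
\sup_x\E_xW^{-\beta}<\infty\qquad\text{whenever }\beta\lambda<\nu_0 .
\end{equation}

\subsection{The house of cards model}
A particle of trait $x\in[0,1]$ is replaced by $k$ copies of itself at rate $r(x)p_k(x)$. It also gives birth at rate one to a child with a uniform trait. The offspring numbers are bounded and the rates are continuous. Let $\mathsf b(x)=r(x)\sum_k(k-1)p_k(x)$.

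Suppose that $\mathsf b$ has a strict maximum at $0$ and that $\int_0^1(\mathsf b(0)-\mathsf b)^{-1}>1$. Let $\lambda>\mathsf b(0)$ solve $\int_0^1(\lambda-\mathsf b)^{-1}=1$, and suppose that $\lambda>0$. By \cite[Section 5]{CZ}, Assumptions~\ref{A1} and~\ref{A2} hold with $V\equiv1$, $\rho=\lambda-\mathsf b(0)$ and $h\propto(\lambda-\mathsf b)^{-1}$. Since $\inf h>0$, Assumption~\ref{A3} holds for every $\omega_0<0$.

Suppose further that $p_0\equiv0$, so that $\mathsf b(0)>0$. The equation for $\lambda$ gives $\rho\le1$, so \eqref{harm} applies with $\nu_0=1$ and $\beta\lambda=\rho-\lambda/2$. For every bounded $f$ with $\sigma_t\not\equiv0$, the three distances are therefore $O(e^{-(\lambda/2-\mathsf b(0))t})$ if $\mathsf b(0)<\lambda/2$, and $O(1/\sigma_t)$ if $\mathsf b(0)=\lambda/2$.

\subsection{Proof of Theorem~\ref{t:opt}}

\begin{proof}[Proof of (1)]
In each example below, \eqref{harm} holds with $\beta=1/2$. The upper bounds thus follow from Theorems~\ref{t:small}--\ref{t:kol}. For a fixed Schwartz function $F$, the quantity $|\E F(X)-\E F(X')|$ is at most a constant times each of the three distances. So it suffices to find one such $F$ in each case.

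\smallskip\noindent\emph{The case $\lambda/2\le\rho<\lambda$.}
Particles split in two at rate one. They carry an inherited spin $\pm1$ that flips at rate $\rho/2$. Let $f$ be the spin and $x=1$. Then $\lambda=1$ and $m_t=b_tf$. By \eqref{totvar}, $\sigma_{t+1}^2-\sigma_t^2$ is a positive constant times $e^{(1-2\rho)t}$. So $\sigma>0$ in the small case, and $\sigma_t^2\asymp t$ in the critical case.

Put $z_t=m_t(1)/s_t\asymp a_t/s_t$, and take $F\in C_c^\infty$ with $F'(0)=1$. For $\theta\in(0,1)$, Proposition~\ref{p:main}(1) gives
\[\E F(\theta A_t/s_t)-\E F(\theta\sqrt W\cZ)=\theta z_t\,\E F'(\theta\sqrt W\cZ)+O(\theta^2z_t).\]
For a small fixed $\theta$, this is at least $\theta z_t/2$, as required.

\smallskip
In the two remaining cases, we show that $\E\sin(\vartheta Y_t)\gtrsim\varepsilon_t$ for large $t$, uniformly for $\vartheta$ in some compact interval of $(0,\infty)$. Averaging $\sin(\vartheta y)$ against a smooth non-negative bump function on that interval gives an odd Schwartz function $F$. Its expectation under the limit law is zero.

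\smallskip\noindent\emph{The case $\rho>\lambda$.}
Take the Yule process of rate one and $f\equiv1$. Assumption~\ref{A2} holds for every $\rho$. The variable $W$ is standard exponential and, given $W$, $|\N_t|-1$ is Poisson with mean $W(e^t-1)$ \cite{Ken}. With $\theta=\vartheta e^{-t/2}$ and $\vartheta\in[1,2]$,
\[\E e^{i\vartheta Y_t}=\frac{e^{i\theta}}{1-(e^t-1)(e^{i\theta}-1)+i\theta e^t}=\frac{1+i\theta}{1+\vartheta^2/2+i\theta(1+\vartheta^2/6)}+O(\theta^2).\]
The imaginary part is $\frac13\theta\vartheta^2(1+\vartheta^2/2)^{-2}+O(\theta^2)\asymp e^{-t/2}$.

\smallskip\noindent\emph{The case $\rho=\lambda$.}
Particles are immortal and have a fixed spin $f=\pm1$. Each one gives birth at rate $2$ to one particle of spin $1$, and at rate $1$ to two particles of spin $-1$. With $\gamma$ uniform, $M_t\varphi=\varphi+(e^{4t}-1)\gamma(\varphi)$. So $\lambda=\rho=4$, and $\nu_0=3$.

The process $N_s=Z_s(f)-f(x)$ is a martingale with $\E N_s^2=\frac32(e^{4s}-1)$. Let $\theta=\vartheta e^{-2t}$ with $\vartheta\le\vartheta_0$, for a small $\vartheta_0$. The function $w(s)=\E e^{i\theta N_s}$ satisfies
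\[w'=2e^{i\theta}w^2+e^{-2i\theta}w^3-3w,\qquad w(0)=1,\qquad|1-w(s)|\le\theta^2e^{4s}.\]
Taking imaginary parts, $y=\operatorname{Im}w$ satisfies
\[y'=\big(4+O(\theta^2e^{4s})\big)y+2\sin\theta\,\operatorname{Re}(w^2-w^3\cos\theta),\qquad 0\le s\le t.\]
The real part here is at least $\operatorname{Re}(1-w)-C|1-w|^2$. By Theorem~\ref{t:small}, $e^{-2s}N_s$ has a non-degenerate limit in law. So there is $s_0$ such that, for $s_0\le s\le t$,
\[\operatorname{Re}(1-w(s))\gtrsim\theta^2\,\E[N_s^2;|N_s|\le e^{2s}]\gtrsim\theta^2e^{4s}.\]
For $\vartheta_0$ small, the source term in the equation for $y$ is thus at least $c\theta^3e^{4s}$ on $[s_0,t]$, and at least $-C\theta^5$ on $[0,s_0]$. Variation of constants gives $y(t)\gtrsim t\theta^3e^{4t}=\vartheta^3te^{-2t}$ for large $t$. Since $\E\sin(\vartheta Y_t)=y(t)+O(\theta)$, the claim follows for $\vartheta\in[\vartheta_0/2,\vartheta_0]$.
\end{proof}

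\begin{proof}[Proof of (2)]
Since $A_t$ is an integer,
\[2\,d_K\big(Y_t,\sigma\sqrt W\cZ\big)\ge\PP_x(0<s_t\sqrt W\cZ<1)\gtrsim\E_x\big[1\wedge(e^{\lambda t}W)^{-1/2};W>0\big].\]
As $\PP_x(W>0)>0$, the right-hand side is at least $c(x)e^{-\lambda t/2}$ for some $c(x)>0$. So \eqref{BE} with $\beta=1/2$ gives the matching upper bound. The last assertion follows by monotone convergence.
\end{proof}

\begin{proof}[Proof of (3)]
Fertile particles split in two at rate $2$, die at rate $1$, and give birth to a sterile particle at rate $1$. Sterile particles only die, at rate $\mu$. Then $\lambda=1$ and $\rho=1+\mu$, and $h$ is the indicator of the fertile type. Also $M_11\le e^{-\mu}+Ch$.

Start from a fertile particle and take $f\equiv1$, so that $\sigma\ge\sigma_0>0$. The fertile particles form a linear birth and death process, so $W$ is exponential given $W>0$. Hence $A_t\neq0$ almost surely on $\{W>0\}$, while $A_t=|\N_t|$ on $\{W=0\}$. Comparing the atoms at zero,
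\[2\,d_K\big(Y_t,\sigma\sqrt W\cZ\big)\ge\PP(W=0)-\PP(Z_t=0)\gtrsim e^{-\mu t}.\]
For the last inequality, consider the event that the ancestor has one sterile child and then dies without splitting before time $1$, and that this child is alive at time $t$.
\end{proof}

The transition in (2) already occurs with two types. Let particles split into $m$ at rate one, and let their inherited spin $f$ flip at a rate larger than $(m-1)/2$. Then $\rho>\lambda=m-1$, and $W$ has a Gamma law with shape $1/(m-1)$. The Kolmogorov distance is of exact order $e^{-t/2}$ for $m=2$, $te^{-t}$ for $m=3$, and $e^{-t}$ for $m\ge4$. The Wasserstein distance is $O(e^{-(m-1)t/2})$ for every $m$.

\end{document}
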